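\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\B}{\mathcal{B}}

\title{Two Flags and the Symmetric Decomposition for a Dual Generator that is Linear in Some Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an Artinian Gorenstein algebra with Macaulay dual generator $F=f+\sum h_tZ_t$, where $f$ and the $h_t$ are forms not involving the variables $Z_t$. A theorem of A.~Iarrobino and P.~Macias Marques lists the symmetric subquotients $Q(u)$ that can be non-zero, and decomposes their duals into explicit summands. We give a short, self-contained proof (Theorem~\ref{mainthm}). The polynomial $F$ is homogeneous for suitable weights, and in each weight the degree and the order of a partial of $F$ are read off from two fixed flags. One basis adapted to both flags gives all parts of the theorem.

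One formula in the original statement needs a correction, which we make and show to be necessary (Example~\ref{printedex}). We also prove that the decomposition is one of modules when the $h_t$ have distinct degrees.
\end{abstract}

\tableofcontents

\section{The symmetric subquotients of an Artinian Gorenstein algebra, and dual generators linear in some variables.}

Fix a field $\kk$, of any characteristic. The power series rings $R=\kk\{x_1,\ldots,x_r\}$ and $S=R\{z_1,\ldots,z_s\}$ act by contraction, written $\circ$, on the divided power algebras
\[
\D=\kk_{DP}[X_1,\ldots,X_r],\qquad \E=\kk_{DP}[X_1,\ldots,X_r,Z_1,\ldots,Z_s].
\]
A polynomial $F\in\E$ of degree $j$ is the dual generator of an Artinian Gorenstein (AG) algebra $A=S/\Ann F$ of socle degree $j$. A.~Iarrobino \cite{I} attached to $A$ the subquotients $Q(0),Q(1),\ldots$ of its associated graded algebra, whose Hilbert functions are symmetric and add up to that of $A$. A.~Bernardi, J.~Jelisiejew, P.~Macias Marques and K.~Ranestad \cite{BJMR} described them through the degree and order of the partials of $F$. More recently M.~Wojtala \cite{W} extended the decomposition to self-dual modules, and J.~Jelisiejew \cite{J} realized it as a torus limit, working with bases lifted from the subquotients.

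\medskip\noindent
\textbf{Question.} Suppose that $F=f+\sum_t h_tZ_t$, with $f$ and the $h_t$ forms in $\D$. Which $Q(u)$ can be non-zero, and how are they built from $f$ and the $h_t$?

\medskip
A.~Iarrobino and P.~Macias Marques answered this in \cite[Theorem~1.41]{IM}. Their proof, the only earlier one we know, first checks by computation that certain modules $B_t$ and $B_{p,q}$ lie in the duals $Q^\vee(u)$. It then takes an arbitrary class, modifies a representative repeatedly while tracking its degree and order, and separates three cases.

Here we define two flags of partials of $F$, whose double quotients are the $B_{p,q}$ and the two halves of each $B_t$. We lift bases of these quotients and read off the degree and order of each lift from its weight. No representative has to be modified, there are no cases, and no result of \cite{IM} is used.

Two ingredients are not new. The existence of a basis adapted to two flags is the classical linear algebra behind the Bruhat decomposition; we include its proof. The weights are implicit in \cite{IM}: the sums $\eta(e)$ in Case~2 of the proof there are weighted homogeneous components.

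We depart from the wording of \cite{IM} in one formula. The expression printed there for $B_{p,q}$ is not a quotient of modules, and read literally it makes parts (b) and (c) of the theorem false. We prove all three parts, under the original hypotheses, with this expression corrected (Remark~\ref{printedrem}). The corrected modules are the ones computed in the worked example of \cite{IM}.

\subsubsection*{Brief Outline.}
Section~\ref{notationsec} defines the modules, Section~\ref{flagsec} introduces the flags, and Section~\ref{mainsec} proves the theorem. Section~\ref{secondsec}, which is not needed for the proof, treats the $R$-module structure and gives examples.

\subsection{Partials, weights, and the modules $B_t$ and $B_{p,q}$.}\label{notationsec}

Let $\m$ be the maximal ideal of $S$, with $\m^n=S$ for $n\le 0$, and let $P=S\circ F$ be the space of partials of $F$. For $W\subseteq\E$ we write $W_{\le i}$ for its elements of degree at most $i$. Put
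\begin{equation}\label{Qeq}
Q^\vee(u)_i=\frac{(\m^n\circ F)_{\le i}}{(\m^n\circ F)_{\le i-1}+(\m^{n+1}\circ F)_{\le i}},\qquad n=j-u-i,
\end{equation}
and $Q^\vee(u)=\bigoplus_iQ^\vee(u)_i$. The space $Q(u)_n$ is by definition the same quotient with $\m_A^{\,n}\cap(0:\m_A^{\,i+1})$ in place of $(\m^n\circ F)_{\le i}$, and likewise in the denominator. A polynomial has degree at most $i$ exactly when $\m^{i+1}$ kills it. So the isomorphism $A\to P$, $\varphi\mapsto\varphi\circ F$, gives
\begin{equation}\label{QQeq}
Q(u)_{j-u-i}\cong Q^\vee(u)_i .
\end{equation}

From now on $f\in\D_j$ is a non-zero form, $j-2\ge k_1\ge\cdots\ge k_s\ge1$ are integers, $h_t\in\D_{k_t}$, and
\begin{equation}\label{Feq}
F=f+G,\qquad G=\sum_{t=1}^sh_tZ_t,\qquad a_t=j-k_t-1 .
\end{equation}
We set $a_0=0$ and $z_0=Z_0=1$, so that $0=a_0<a_1\le\cdots\le a_s$.

Give each $x_l$ and $X_l$ \emph{weight} $1$, and for $t\ge1$ give $z_t$ and $Z_t$ weight $a_t+1$. Then $F$ is homogeneous of weight $j$, and contraction subtracts weights. Hence $P$, $P_{\le i}$ and $\m^n\circ F$ are graded by weight. For $0\le t\le s$,
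\begin{equation}\label{weighteq}
\text{every monomial in $\D Z_t$ or in $Rz_t$ has}\quad \text{degree}=\text{weight}-a_t .
\end{equation}

\begin{definition}\label{Bdef}
For $0\le t\le s$ let
\begin{align*}
M_t&=R\circ\langle f,h_1,\ldots,h_t\rangle, &
C_t&=\{\theta\in R\mid \theta\circ f\in R\circ\langle h_1,\ldots,h_t\rangle\},\\
J_t&=\Ann_R\langle f,h_1,\ldots,h_t\rangle, &
N_t&=\Ann_R\langle h_1,\ldots,h_t\rangle .
\end{align*}
Thus $N_0=R$, $C_0=\Ann_Rf$, and $J_t=C_0\cap N_t$. For $1\le t,p,q\le s$ let
\begin{equation}\label{Beq}
B_t=\frac{M_t+J_{t-1}\circ G}{M_{t-1}+J_t\circ G},\qquad
B_{p,q}=\frac{(C_q\cap N_{p-1})\circ G}{(C_{q-1}\cap N_{p-1}+C_q\cap N_p)\circ G}.
\end{equation}
These $R$-modules are graded by weight. We give the class of a form in $M_t$ its usual degree. In $B_p$ and $B_{p,q}$, the class of an element $\theta\circ G$ of weight $w$ is given degree $w-a_p$, the degree of its term $(\theta\circ h_p)Z_p$.
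\end{definition}

\begin{remark}[Comparison with the original formulas]\label{printedrem}
Let $G_p=\sum_{t\ge p}h_tZ_t$, so that $\theta\circ G=\theta\circ G_p$ for $\theta\in N_{p-1}$. Our $B_t$ is exactly that of \cite{IM}. For $B_{p,q}$ the expression given there is
\begin{equation}\label{printedeq}
\frac{\bigl((C_q\setminus\Ann_Rh_p)\cap N_{p-1}\bigr)\circ G_p}{(C_{q-1}+J_{p-1})\circ G_p}.
\end{equation}
Its numerator is not a subspace, and even its span need not contain the denominator. Formula \eqref{Beq} makes two changes: the elements that kill $h_p$ are divided out instead of deleted, and $C_{q-1}$ is intersected with $N_{p-1}$. Example~\ref{printedex} shows that both are needed.
\end{remark}

\subsection{Two flags of partials.}\label{flagsec}

Consider the following $R$-submodules of $P$, all graded by weight:
\begin{equation}\label{flageq}
V_p=P\cap\bigoplus_{t=p}^s\D Z_t,\qquad
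U_q=\sum_{t=0}^qRz_t\circ F .
\end{equation}
For $q\ge0$ we have $U_q=R\circ\langle F,h_1,\ldots,h_q\rangle$. Since $F$ has degree at most one in the $Z_t$, these are flags
\[
P=V_0\supseteq V_1\supseteq\cdots\supseteq V_{s+1}=0,\qquad
0=U_{-1}\subseteq U_0\subseteq\cdots\subseteq U_s=P .
\]
For $0\le p,q\le s$ put
\[
E_{p,q}=\frac{V_p\cap U_q}{V_{p+1}\cap U_q+V_p\cap U_{q-1}},
\]
and choose a family $\B_{p,q}\subseteq V_p\cap U_q$ of weighted homogeneous partials lifting a basis of $E_{p,q}$. We say that its members have \emph{type} $(p,q)$. Let $\B$ be the disjoint union of these families.

\begin{lemma}[\textsc{Adapted basis}]\label{basislem}
The family $\B$ is a basis of $P$, and $V_p\cap U_q$ is spanned by the members of the types $(p',q')$ with $p'\ge p$ and $q'\le q$.
\end{lemma}

\begin{proof}
The spanning statement follows by induction on $q-p$, since $V_p\cap U_q=0$ when $p=s+1$ or $q=-1$. Suppose there is a non-trivial linear relation. Among the types occurring in it take $q$ largest, and then $p$ smallest for this $q$. The part $g$ of type $(p,q)$ of the relation can be written $g=v+v'$ with $v\in V_{p+1}\cap U_q$ and $v'\in U_{q-1}$. Then $v'=g-v\in V_p$, so $g$ vanishes in $E_{p,q}$. This contradicts the choice of $\B_{p,q}$.
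\end{proof}

For $g\in\B$ of type $(p,q)$ and weight $w$ define
\begin{equation}\label{doeq}
d(g)=w-a_p,\qquad o(g)=j-w-a_q .
\end{equation}

\begin{lemma}[\textsc{Degree and order}]\label{degordlem}
The space $P_{\le i}$ is spanned by the $g\in\B$ with $d(g)\le i$, and $\m^n\circ F$ is spanned by those with $o(g)\ge n$.
\end{lemma}

\begin{proof}
It suffices to work in one weight $w$. By \eqref{weighteq}, a partial of weight $w$ has degree at most $i$ exactly when it lies in the sum of the $\D Z_t$ with $w-a_t\le i$. As the $a_t$ are non-decreasing, these $t$ form an interval $p\le t\le s$, possibly empty. So $P_{\le i}$ agrees with $V_p$ in weight $w$.

The weight $w$ part of $\m^n\circ F$ is spanned by the $\mu\circ F$, for $\mu$ a monomial of weight $j-w$ and degree at least $n$. Only monomials in some $Rz_t$ act non-trivially, and by \eqref{weighteq} the condition on their degree reads $j-w-a_t\ge n$. These $t$ form an interval $0\le t\le q$, possibly empty. So $\m^n\circ F$ agrees with $U_q$ in weight $w$.

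Now apply Lemma~\ref{basislem} to $V_p=V_p\cap U_s$ and $U_q=V_0\cap U_q$.
\end{proof}

\begin{lemma}[\textsc{The double quotients}]\label{Elem}
For $1\le t,p,q\le s$ we have $B_{p,q}=E_{p,q}$, and $B_t\cong E_{0,t}\oplus E_{t,0}$ as $R$-modules.
\end{lemma}

\begin{proof}
For $q\ge0$ the elements of $U_q$ are the sums
\[
\theta\circ F+g=(\theta\circ f+g)+\sum_{t=1}^s(\theta\circ h_t)Z_t,\qquad \theta\in R,\quad g\in R\circ\langle h_1,\ldots,h_q\rangle .
\]
For $p\ge1$ such a sum lies in $V_p$ exactly when $g=-\theta\circ f$ and $\theta\in N_{p-1}$. A suitable $g$ exists exactly when $\theta\in C_q$. Hence
\[
V_p\cap U_q=(C_q\cap N_{p-1})\circ G\qquad(1\le p\le s+1,\ 0\le q\le s).
\]
This gives $E_{p,q}=B_{p,q}$ and $E_{t,0}=(J_{t-1}\circ G)/(J_t\circ G)$.

Setting $Z_1=\cdots=Z_s=0$ is an $R$-linear map $P\to\D$ with kernel $V_1$, and it carries $U_t$ onto $M_t$. So $E_{0,t}\cong M_t/M_{t-1}$. Finally $\D\cap(R\circ G)=0$, so $B_t$ is the direct sum of $M_t/M_{t-1}$ and $(J_{t-1}\circ G)/(J_t\circ G)$.
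\end{proof}

Since $U_t=U_{t-1}+R\circ h_t$ for $t\ge1$, we may and do choose $\B_{0,t}\subseteq R\circ h_t$. The polynomials in $\B_{0,t}\cup\B_{t,0}$ then themselves represent a basis of $B_t$.

\subsection{The decomposition of $Q^\vee(u)$.}\label{mainsec}

\begin{theorem}[\textsc{Subquotients for a dual generator linear in $Z_1,\ldots,Z_s$}]\label{mainthm}
{\rm (\cite[Theorem~1.41]{IM}, with $B_{p,q}$ as in \eqref{Beq}.)} Let $F$ be as in \eqref{Feq}.
\begin{enumerate}[(a)]
\item We have $Q(u)=Q^\vee(u)=0$ unless $u$ lies in
\[
\{0,a_1,\ldots,a_s\}\cup\{a_p+a_q\mid 1\le p\le q\le s\}.
\]
\item For $1\le t,p,q\le s$ there are inclusions of graded vector spaces
\[
B_t\subseteq Q^\vee(a_t),\qquad B_{p,q}\subseteq Q^\vee(a_p+a_q).
\]
They send the class of each partial in $\B_{0,t}\cup\B_{t,0}$, respectively $\B_{p,q}$, to its class in \eqref{Qeq}.
\item For every $u>0$, with the second sum taken over ordered pairs,
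\begin{equation}\label{sumeq}
Q^\vee(u)=\Bigl(\bigoplus_{a_t=u}B_t\Bigr)\oplus\Bigl(\bigoplus_{a_p+a_q=u}B_{p,q}\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{basislem} and~\ref{degordlem}, the numerator of \eqref{Qeq} has as a basis the $g\in\B$ with $d(g)\le i$ and $o(g)\ge j-u-i$. The denominator is spanned by those for which at least one inequality is strict. So $Q^\vee(u)_i$ has as a basis the classes of the $g$ with $d(g)=i$ and $d(g)+o(g)=j-u$. By \eqref{doeq}, a member of type $(p,q)$ has $d(g)+o(g)=j-a_p-a_q$. Therefore
\begin{equation}\label{keyeq}
Q^\vee(u)\ \text{ has as a basis the classes of }\ \bigsqcup_{\substack{0\le p,q\le s\\ a_p+a_q=u}}\B_{p,q},
\end{equation}
with $g$ in degree $d(g)$.

Together with \eqref{QQeq} this proves (a). By Lemma~\ref{Elem}, the families $\B_{0,t}\cup\B_{t,0}$ and $\B_{p,q}$, for $t,p,q\ge1$, also represent bases of $B_t$ and $B_{p,q}$, again with $g$ in degree $d(g)$. The remaining type $(0,0)$ occurs only for $u=0$. So \eqref{keyeq} proves (b) and (c).
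\end{proof}

\section{Module structure, and examples.}\label{secondsec}

\subsection{The action of $R$.}

Contraction by $x_l$ induces maps $Q^\vee(u)_i\to Q^\vee(u)_{i-1}$, which make $Q^\vee(u)$ an $R$-module.

\begin{proposition}\label{moduleprop}
If $k_1>\cdots>k_s$, then \eqref{sumeq} is a direct sum of $R$-modules. In general, $Q^\vee(u)$ has a filtration by $R$-submodules whose associated graded module is the right side of \eqref{sumeq}.
\end{proposition}

\begin{proof}
Let $g\in\B$ have type $(p,q)$ and weight $w$. By Lemma~\ref{basislem}, $x_l\circ g$ is a combination of members of $\B$ of weight $w-1$ and types $(p',q')$ with $p'\ge p$ and $q'\le q$. The terms that survive in $E_{p,q}$ are those of type $(p,q)$. By \eqref{doeq}, the terms that survive in $Q^\vee(a_p+a_q)_{d(g)-1}$ are those with $a_{p'}=a_p$ and $a_{q'}=a_q$. When the $a_t$ are distinct these are the same terms, which proves the first claim.

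In general, the classes in \eqref{keyeq} with $q-p\le m$ span an $R$-submodule of $Q^\vee(u)$. Its quotient by the preceding one is the sum of the $E_{p,q}$ with $a_p+a_q=u$ and $q-p=m$. Now apply Lemma~\ref{Elem}.
\end{proof}

In the examples $R=\kk\{x,y\}$ and $s=2$.

\begin{example}[Recovering the values in {\cite[Example~1.43]{IM}}]
Take $f=X^{[4]}Y^{[7]}$, $h_1=X^{[5]}Y^{[3]}$ and $h_2=X^{[6]}+Y^{[6]}$. Then
\[
N_1=(x^6,y^4),\quad C_0=(x^5,y^8),\quad C_1=(x^5,y^4),\quad C_2=(x^5,y^4,x^4y^2).
\]
Taking the coefficient of $Z_p$ identifies $B_{p,q}$ with the quotient of $(C_q\cap N_{p-1})\circ h_p$ by $(C_{q-1}\cap N_{p-1})\circ h_p$. We find
\[
B_{1,2}=\langle XZ_1,\,XYZ_1\rangle,\qquad B_{2,1}=\langle YZ_2,\,Y^{[2]}Z_2\rangle,\qquad B_{1,1}=B_{2,2}=0,
\]
as stated in \cite{IM}.
\end{example}

\subsection{Cautionary examples.}

\begin{example}[Both changes to \eqref{printedeq} are needed]\label{printedex}
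Take $f=X^{[7]}$, $h_1=X^{[3]}Y^{[2]}$ and $h_2=X^{[4]}+X^{[3]}Y$, so $a_1=1$ and $a_2=2$. Here
\[
N_1=(x^4,y^3),\quad C_0=(y,x^8),\quad C_1=(y,x^4),\quad C_2=(y,x^3).
\]
Since $h_2\in M_1$ we have $B_2=0$ and $J_1\circ G=0$. Since $C_1=C_0+N_1$ we have $B_{1,1}=0$. The modules $B_{2,1}$ and $B_{1,2}$ are one-dimensional, spanned by $x^4\circ G=Z_2$ and by $x^3\circ G$. So Theorem~\ref{mainthm} gives
\[
Q^\vee(2)=0,\qquad \dim_\kk Q^\vee(3)=2 .
\]

For $(p,q)=(1,1)$, the numerator of \eqref{printedeq} contains $(x^3y-x^4)\circ G=YZ_1$. This is not in the denominator $C_0\circ G$. Otherwise $Z_2=x^3y\circ G-YZ_1$ would lie there too, hence in $(C_0\cap N_1)\circ G=J_1\circ G=0$. So \eqref{printedeq} has a non-zero class although $Q^\vee(2)=0$, and (b) fails for it.

For $(p,q)=(2,1)$, the numerator of \eqref{printedeq} spans $\langle Z_2\rangle$, and the denominator contains $x^3y\circ(h_2Z_2)=Z_2$. For $(p,q)=(1,2)$, the expression has dimension at most $\dim_\kk C_2/C_1=1$. So \eqref{printedeq} accounts for at most one of the two dimensions of $Q^\vee(3)$, and (c) fails for it.
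\end{example}

\begin{example}[With equal degrees, \eqref{sumeq} need not be a sum of $R$-modules]
Take $f=X^{[4]}$, $h_1=Y^{[2]}$ and $h_2=XY$, so $a_1=a_2=1$. For $t=1,2$ we have $x\circ M_t\subseteq M_{t-1}$ and $xJ_{t-1}\subseteq J_t$, so $x$ kills $B_1\oplus B_2$. But in $Q^\vee(1)$ it sends the class of $XY$ to the class of $Y$, which is non-zero by \eqref{keyeq}, since we may take $Y\in\B_{0,1}$. Thus $Q^\vee(1)$ and $B_1\oplus B_2$ are not isomorphic $R$-modules.
\end{example}

\subsection{An open problem.}

\begin{question}[Possible summands]
Fix $r$, $j$ and distinct degrees $k_1,\ldots,k_s$. The Hilbert functions of the $E_{p,q}$ refine the symmetric decomposition of the Hilbert function of $A$. Which arrays of sequences occur in this way?
\end{question}

\end{document}
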